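\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\yb}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Nonabelian Yang-Baxter Groups and Free Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

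\begin{abstract}
The free-fermionic six-vertex model has a Yang-Baxter equation whose parameter group contains $\SL(2)$. We show that, among unitary solutions in any dimension, free fermions are the only source of simple parameter groups.

First we determine all possible parameter groups. Modulo gauge transformations, their Lie algebras are exactly the subalgebras of $\fsl(2,\R)\oplus\cdots\oplus\fsl(2,\R)$. Then we find all solutions whose parameter group is simple. Those that are not gauge transformations have the group $\SL(2,\R)$, and each is the second quantization of an explicit unitary matrix attached to finitely many Blaschke products. In particular its spin chains have free-fermionic spectrum. It follows that the division of the six-vertex groupoid into a free-fermionic part and a part with solvable isotropy has an analog for every unitary Yang-Baxter groupoid.
\end{abstract}

\maketitle

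\section{Introduction}

Throughout, $V$ is a finite-dimensional complex Hilbert space. For $r,s,t\in\End(V\otimes V)$ put
\[ \yb{r,s,t}=r_{12}s_{23}t_{12}-t_{23}s_{12}r_{23}, \]
where $r_{12}=r\otimes I$ and $r_{23}=I\otimes r$. A \textit{Yang-Baxter equation with parameter group $G$} is a map $\pi:G\to\End(V\otimes V)$ satisfying
\begin{equation}\label{eq:ybe}
\yb{\pi(g),\pi(gh),\pi(h)}=0\qquad(g,h\in G).
\end{equation}
Scalar factors do not affect this identity, and we write $\sim$ for proportionality.

Nearly all familiar parameter groups are abelian. The well-known exception is the free-fermionic six-vertex model. There Korepin found the group $\SL(2)$ \cite[p.~126]{KBI}, and Brubaker, Bump and Friedberg enlarged it to $\GL(2)\times\GL(1)$ \cite{BBF}. Naprienko \cite{Nap} lists these as the only noncommutative examples. Bump and Naprienko \cite{BN} organized the remaining six-vertex matrices into a groupoid, whose isotropy groups are abelian, and suggested that Yang-Baxter groupoids may be abundant.

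A connected groupoid is determined by its set of objects and one isotropy group. So two questions arise when $\dim V$ is arbitrary. Which groups can occur? And is a nonabelian simple group always a sign of free fermions? Some hypothesis is needed, since every linear group has degenerate solutions made of triangular matrices (Example~\ref{ex:nilp}). We will answer both questions under the hypothesis that the matrices are unitary, so that the associated spin chains are Hermitian.

\begin{definition}
A \textit{unitary Yang-Baxter equation} is a real analytic map $\pi:G\to\U(V\otimes V)$, on a connected real Lie group $G$, satisfying (\ref{eq:ybe}) and $\pi(1)=I$.
\end{definition}

We may and will assume that $G$ is simply connected. Let $\g$ be its Lie algebra and let $H:\g\to\End(V\otimes V)$ be the derivative of $\pi$ at $1$. Every unitary representation $\rho$ of $G$ on $V$ gives a trivial solution $\rho(g)\otimes\rho(g)^{-1}$, a \textit{gauge transformation}. We therefore call $\xi\in\g$ a \textit{gauge direction} if $H(\xi)=a\otimes I-I\otimes a$ plus a scalar, for some $a\in\End(V)$.

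\begin{theoremA}
The gauge directions of a unitary Yang-Baxter equation form an ideal $\mathfrak n$, and $\g/\mathfrak n$ embeds in $\fsl(2,\R)^m$ for some $m$. Conversely, every subalgebra of $\fsl(2,\R)^m$ is the Lie algebra of a unitary Yang-Baxter equation with $\mathfrak n=0$.
\end{theoremA}

\subsection{Free-Fermionic Solutions}

We now describe the solutions for $\SL(2,\R)$. Let $H^2$ be the Hardy space of the upper half-plane, with measure $dx/2\pi$. An element $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\SL(2,\R)$ gives the unitary operator
\[ (U_gf)(z)=f(gz)/j(g,z),\qquad j(g,z)=cz+d. \]
A \textit{Blaschke product} will mean a nonconstant rational function $\theta$ with $|\theta|\le1$ on the upper half-plane and $|\theta|=1$ on $\R$. Its model space $K_\theta=H^2\ominus\theta H^2$ has dimension $\deg\theta$. Define $u_\theta(g)\in\U(K_\theta\oplus K_\theta)$ by letting $u_\theta(g)(f_1,f_2)=(f_1',f_2')$ when
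\begin{equation}\label{eq:udef}
f_1+\theta\cdot U_gf_2=U_gf_1'+(\theta\circ g)\cdot f_2'.
\end{equation}

\begin{definition}
Let $\theta_1,\dots,\theta_r$ be Blaschke products. A \textit{Fock structure} on $V$ is a sequence of unitary representations $F_n$ of $\prod_s\U(K_{\theta_s}^{\oplus n})$ on $V^{\otimes n}$ such that
\[ F_{m+n}(A\oplus B)=F_m(A)\otimes F_n(B). \]
We then put $\pi_F(g)=F_2\bigl(u_{\theta_1}(g),\dots,u_{\theta_r}(g)\bigr)$.
\end{definition}

The basic Fock structure is the exterior algebra $V=\bigwedge K_\theta$. If $\deg\theta=1$, it gives Korepin's solution.

\begin{theoremB}
Let $\pi$ be a unitary Yang-Baxter equation with $\g$ simple.
\begin{enumerate}
\item[(i)] If $\g\not\cong\fsl(2,\R)$, then $\pi(g)\sim\rho(g)\otimes\rho(g)^{-1}$ for a unitary representation $\rho$.
\item[(ii)] If $\g=\fsl(2,\R)$, then $\pi\sim\pi_F$ for some Blaschke products $\theta_1,\dots,\theta_r$ $(r\ge0)$ and some Fock structure $F$. Conversely, every $\pi_F$ is a unitary Yang-Baxter equation.
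\end{enumerate}
\end{theoremB}

No conservation law, crossing symmetry or relation with a quantum group is assumed. The fermions are constructed from the equation itself. In Section~\ref{sec:models} we deduce that an arbitrary Fock structure only changes multiplicities, so that the spectrum is always made of ordinary free-fermion energies.

\begin{remark}
We do not classify the solutions for solvable groups, which would include the whole theory of Yang-Baxter equations with one additive spectral parameter. For a group with several simple factors, Theorem~B describes $\pi$ on each factor, but we do not describe how the factors fit together.
\end{remark}

Theorem~A comes from a trace identity, which says that a natural inner product on $\g/\mathfrak n$ is \textit{cyclic}. For Theorem~B we show that $\pi$ is rational and expand it at the boundary of $\SL(2,\R)$. The constant term gives an action of the symmetric groups, together with the Blaschke products. The linear term satisfies the Steinberg relations and gives the Fock structure.

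Several ingredients have precedents. Cyclic inner products were studied in Riemannian geometry by Gadea, Gonz\'alez-D\'avila and Oubi\~na \cite{GGO}, and Proposition~\ref{prop:lie} belongs to that theory. Passing from an addition law to an algebraic group is in the spirit of Belavin and Drinfeld \cite{BD}. Refactorization of rational functions is a familiar source of Yang-Baxter equations; see \cite{GV}. Fock structures are a variant of the exponential functors of Pennig \cite{Pen} and of the paraparticle Fock spaces of Wang and Hazzard \cite{WH}. For a single spectral parameter, Sanatani, Shiraishi and Ishii \cite{SSI} recently characterized the Hamiltonians that occur. We know of no earlier classification of nonabelian parameter groups, or of their solutions, in arbitrary dimension.

\section{Parameter Groups}\label{sec:groups}

Let $\tau$ be the normalized trace on $\End(V^{\otimes n})$, let $\|X\|^2=\tau(X^*X)$, and let $\tau_j$ be the normalized partial trace over the $j$-th factor. Since $\tau_j$ is an orthogonal projection, $\|\tau_jX\|=\|X\|$ only if $X$ acts trivially on that factor. We will also use the fact that $X_{12}=X_{23}$ forces $X$ to be a scalar. For instance, (\ref{eq:ybe}) with $h=g^{-1}$ gives $\pi(g^{-1})\sim\pi(g)^{-1}$.

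Write
\[ H(\xi)=a_\xi\otimes I+I\otimes b_\xi+x_\xi+\text{scalar}, \]
where $a_\xi,b_\xi$ are traceless and $\tau_1x_\xi=\tau_2x_\xi=0$. Put $\delta_\xi=a_\xi+b_\xi$ and
\[ \langle\xi,\eta\rangle=-\tau(x_\xi x_\eta)-\tau(\delta_\xi\delta_\eta). \]
Since $H(\xi)$ is skew-Hermitian, this form is positive semidefinite. Its null space $\mathfrak n$ is the set of gauge directions.

\begin{lemma}
Let $D_\xi=I\otimes a_\xi-b_\xi\otimes I$. Then
\begin{align}
a_{[\xi,\eta]}&=[a_\xi,a_\eta]+\tau_2[x_\xi,x_\eta],\qquad
b_{[\xi,\eta]}=-[b_\xi,b_\eta]-\tau_1[x_\xi,x_\eta],\label{eq:ab}\\
b_{[\xi,\eta]}-a_{[\xi,\eta]}&=[a_\xi,b_\eta]+[b_\xi,a_\eta],\label{eq:mid}\\
x_{[\xi,\eta]}&=[x_\xi,D_\eta]+[D_\xi,x_\eta].\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Let $X=H(\xi)$ and $Y=H(\eta)$, and let $W$ be the coefficient of $st$ in $\pi(e^{s\xi}e^{t\eta})$. The coefficient of $st$ in (\ref{eq:ybe}) reads
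\[ [X_{12},Y_{23}]+[X_{23},Y_{12}]=(W-XY)_{12}-(W-YX)_{23}. \]
Subtract the same equation with $\xi$ and $\eta$ exchanged. With $Z=H([\xi,\eta])$ we get
\[ 2[X_{12},Y_{23}]+2[X_{23},Y_{12}]=(Z-[X,Y])_{12}-(Z+[X,Y])_{23}. \]
Decompose each of the three factors $\End(V)$ into scalars and traceless matrices. The components supported on the first factor alone, and on the third alone, give (\ref{eq:ab}). The component on the second factor then gives (\ref{eq:mid}). Subtracting the component on the last two factors from the component on the first two gives (\ref{eq:two}).
\end{proof}

\begin{proposition}\label{prop:cyclic}
The form is cyclic:
\begin{equation}\label{eq:cyclic}
\langle[\xi,\eta],\zeta\rangle+\langle[\eta,\zeta],\xi\rangle+\langle[\zeta,\xi],\eta\rangle=0.
\end{equation}
Moreover $\mathfrak n$ is an ideal.
\end{proposition}

\begin{proof}
Let $\sum$ denote the sum over cyclic permutations of $\xi,\eta,\zeta$, and write $\nu=[\xi,\eta]$. By (\ref{eq:two}) and then (\ref{eq:ab}),
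\begin{align*}
\sum\tau(x_\nu x_\zeta)&=2\sum\tau([x_\xi,x_\eta]D_\zeta)\\
&=2\sum\tau\bigl([a_\xi,a_\eta]b_\zeta-[b_\xi,b_\eta]a_\zeta-a_\nu b_\zeta-b_\nu a_\zeta\bigr).
\end{align*}
By (\ref{eq:mid}),
\[ \sum\tau\bigl((b_\nu-a_\nu)a_\zeta\bigr)=2\sum\tau([a_\xi,a_\eta]b_\zeta),\qquad
\sum\tau\bigl((b_\nu-a_\nu)b_\zeta\bigr)=2\sum\tau([b_\xi,b_\eta]a_\zeta). \]
Substituting, we find $\sum\tau(x_\nu x_\zeta)=-\sum\tau(\delta_\nu\delta_\zeta)$, which is (\ref{eq:cyclic}).

Now let $\xi\in\mathfrak n$, so that $x_\xi=0$ and $b_\xi=-a_\xi$. Then (\ref{eq:ab}) and (\ref{eq:two}) give
\[ \delta_{[\xi,\eta]}=[a_\xi,\delta_\eta],\qquad x_{[\xi,\eta]}=[a_\xi\otimes I+I\otimes a_\xi,\,x_\eta]. \]
Hence $\langle[\xi,\eta],\zeta\rangle$ is antisymmetric in $\eta$ and $\zeta$. By (\ref{eq:cyclic}) it is also symmetric. So it vanishes, and $[\xi,\eta]\in\mathfrak n$.
\end{proof}

\begin{proposition}\label{prop:lie}
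A real Lie algebra with a positive definite cyclic form is isomorphic to $\fsl(2,\R)^k\oplus(\mathfrak a\ltimes\mathfrak d)$, where $\mathfrak a$ and $\mathfrak d$ are abelian and $\mathfrak a$ acts on $\mathfrak d$ by real diagonal matrices. It embeds in some $\fsl(2,\R)^m$.
\end{proposition}

\begin{proof}
Let $\mathfrak i$ be an ideal. By (\ref{eq:cyclic}), $\mathfrak i^\perp$ is a subalgebra and acts on $\mathfrak i$ by symmetric operators. A commutator of symmetric operators is skew, so $[\mathfrak i^\perp,\mathfrak i^\perp]$ centralizes $\mathfrak i$. Taking for $\mathfrak i$ the radical $\mathfrak r$, we see that the Lie algebra is a direct sum $\mathfrak s\oplus\mathfrak r$ with $\mathfrak s$ semisimple.

For the standard basis of $\mathfrak{su}(2)$, equation (\ref{eq:cyclic}) would say $\sum\langle e_i,e_i\rangle=0$. So $\mathfrak s$ contains no copy of $\mathfrak{su}(2)$, and its maximal compact subalgebra is abelian. Therefore $\mathfrak s\cong\fsl(2,\R)^k$.

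The algebra $\mathfrak d=[\mathfrak r,\mathfrak r]$ is nilpotent, and by (\ref{eq:cyclic}) its center is orthogonal to $[\mathfrak d,\mathfrak d]$. In a nonabelian nilpotent algebra these two subspaces meet, so $\mathfrak d$ is abelian. Its orthogonal complement $\mathfrak a$ in $\mathfrak r$ is an abelian subalgebra acting by symmetric operators. Let $p_i$ be an eigenbasis of $\mathfrak d$, with weights $\lambda_i$, and choose $D,P\in\fsl(2,\R)$ with $[D,P]=P\ne0$. The map
\[ x+\textstyle\sum c_ip_i\longmapsto\bigl(x,\ (\lambda_i(x)D+c_iP)_i\bigr) \]
embeds $\mathfrak r$ in $\mathfrak a\oplus\fsl(2,\R)^{\dim\mathfrak d}$. Finally $\mathfrak a$ embeds in a sum of Cartan subalgebras.
\end{proof}

These two propositions prove the first half of Theorem~A. The converse is proved in the next section.

\begin{proof}[Proof of Theorem B\textup{(i)}]
By the first half of Theorem~A we have $\mathfrak n=\g$. By (\ref{eq:ab}), $\xi\mapsto a_\xi$ is then a representation. Let $\rho$ be the corresponding representation of $G$. The solutions $\pi$ and $\rho\otimes\rho^{-1}$ have the same derivative up to scalars. Rescale both to have determinant $1$, and suppose that along $e^{s\xi}$ they first differ by a term $s^mX$ with $m\ge2$. The terms of degree $m$ in (\ref{eq:ybe}) give
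\[ \bigl((s+t)^m-s^m-t^m\bigr)(X_{23}-X_{12})=0. \]
So $X$ is a scalar. It is also traceless, hence zero. The two solutions agree near $1$, and everywhere by analyticity.
\end{proof}

\section{The Free-Fermionic Yang-Baxter Equations}\label{sec:free}

We recall two facts about model spaces \cite{GMR}. There is an orthogonal decomposition $K_{\theta\psi}=K_\theta\oplus\theta K_\psi$, and the reproducing kernel of $K_\theta$ is
\begin{equation}\label{eq:kernel}
k_w(z)=i\,\frac{1-\overline{\theta(w)}\theta(z)}{z-\bar w}.
\end{equation}
Also $U_gK_\theta=K_{\theta\circ g}$. The two sides of (\ref{eq:udef}) are thus two orthogonal decompositions of an element of $K_{\theta\cdot(\theta\circ g)}$. So $u_\theta(g)$ is well defined and unitary. It is analytic in $g$, and $u_\theta(1)=I$.

\begin{proposition}\label{prop:free}
For any Fock structure, $\pi_F$ is a unitary Yang-Baxter equation.
\end{proposition}

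\begin{proof}
For $x\in\SL(2,\R)$ put $\theta_x=\theta\circ x^{-1}$, and identify $K_\theta$ with $K_{\theta_x}$ by $U_{x^{-1}}$. Since $U_xU_{y^{-1}}=U_{y^{-1}x}$, the operator $u_\theta(y^{-1}x)$ passes from the decomposition $K_{\theta_x}\oplus\theta_xK_{\theta_y}$ to $K_{\theta_y}\oplus\theta_yK_{\theta_x}$. Let $g=z^{-1}y$ and $h=y^{-1}x$. Then
\[ (u_\theta(g)\oplus I)(I\oplus u_\theta(gh))(u_\theta(h)\oplus I)=(I\oplus u_\theta(h))(u_\theta(gh)\oplus I)(I\oplus u_\theta(g)), \]
because both sides pass from the decomposition of $K_{\theta_x\theta_y\theta_z}$ in the order $x,y,z$ to the one in the order $z,y,x$. Now apply $F_3$.
\end{proof}

\begin{example}
Take $V=\bigwedge K_\theta$, and let $F_n$ be the action on $\bigwedge(K_\theta^{\oplus n})=V^{\otimes n}$. If $\deg\theta=1$, then $\pi_F(g)$ is block diagonal with blocks $1$, $u_\theta(g)$ and $\det u_\theta(g)$. This is a six-vertex matrix with $a_1a_2+b_1b_2=c_1c_2$.
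\end{example}

\begin{example}
Let $\deg\theta=1$ and $V=V_0\oplus V_1$. Recording which factors lie in $V_1$ gives
\[ V^{\otimes n}=\bigoplus_k\textstyle\bigwedge^k(\C^n)\otimes V_0^{\otimes(n-k)}\otimes V_1^{\otimes k}. \]
The action of $\U(n)$ on the exterior powers is a Fock structure. Its Hamiltonians include the multicomponent XX chains of Maassarani and Mathieu \cite{MM}.
\end{example}

The first example is not scalar, and $\fsl(2,\R)$ has no nontrivial finite-dimensional unitary representation, so it has $\mathfrak n=0$. The tensor product of $m$ copies is a solution for $\SL(2,\R)^m$. Its ideal $\mathfrak n$ contains none of the factors, so it is zero. Restricting to subgroups completes the proof of Theorem~A.

\section{Preparations: The Boundary of $\SL(2,\R)$}\label{sec:boundary}

In this section and the next, $G$ is the universal cover of $\SL(2,\R)$ and $\pi$ is any unitary Yang-Baxter equation on $G$.

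\begin{proposition}
The class of $\pi(g)$ in $\operatorname{PGL}(V\otimes V)$ is a rational function on $\SL(2)$.
\end{proposition}

\begin{proof}
Extend $\pi$ holomorphically to a connected neighborhood of $1$ in $\SL(2,\C)$. Let $Y$ be the Zariski closure of its image in $\operatorname{PGL}(V\otimes V)$. This variety is irreducible and stable under inversion.

The linear equation $\yb{u,w,v}=0$ for $w$ has a nonzero solution for all $u,v\in Y$, since this is a closed condition. At $u=v=I$ its solutions are the scalars. So near $(I,I)$ it defines a regular map $w=u\star v$, with $\pi(g)\star\pi(h)=\pi(gh)$. By density, the rational map $\star:Y\times Y\dashrightarrow Y$ is associative and satisfies
\[ u^{-1}\star(u\star v)=v,\qquad(u\star v)\star v^{-1}=u. \]
Thus it is a birational group law. By Weil's theorem \cite{Weil} there are an algebraic group $\mathbb G$ and a birational map $\iota:Y\dashrightarrow\mathbb G$ carrying $\star$ to the multiplication.

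Put $\psi=\iota\circ\pi$. The expression $\psi(gh)\psi(h)^{-1}$ is independent of the generic point $h$, so it extends $\psi$ to a holomorphic local homomorphism. This extends to a homomorphism $\SL(2,\C)\to\mathbb G$. It takes values in the affine part of $\mathbb G$ and is therefore algebraic. So $\pi=\iota^{-1}\circ\psi$ is rational near $1$, and on all of $G$ by analytic continuation.
\end{proof}

We use the following coordinates on the big cell:
\[ \gamma(q,t,p)=\begin{pmatrix}q/t&-t-qp/t\\1/t&-p/t\end{pmatrix}. \]
The boundary is $t=0$. We have $\gamma(q,t,p)^{-1}=\gamma(p,-t,q)$ and
\begin{align}
\gamma(q,t,p)\,\gamma(q',t',p')&=\gamma\Bigl(q-\frac{t^2}{d},\ \frac{tt'}{d},\ p'+\frac{t'^2}{d}\Bigr),&d&=q'-p,\label{eq:law1}\\
g\,\gamma(q,t,p)&=\gamma\bigl(gq,\ t/j,\ p+O(t^2)\bigr),&j&=j(g,q).\label{eq:law2}
\end{align}
Represent $\pi(\gamma(q,t,p))$ by a matrix of polynomials without a common factor, and let $M(q,p)$ be its value at $t=0$. For generic real $q,p$ this is a nonzero multiple of a unitary matrix. Moreover $M(p,q)\sim M(q,p)^{-1}$. From (\ref{eq:ybe}), (\ref{eq:law1}) and (\ref{eq:law2}) we obtain
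\begin{align}
\yb{M(q,p),M(q,p'),M(q',p')}&=0,\label{eq:MMM}\\
\yb{\pi(g),M(gq,p),M(q,p)}&=0.\label{eq:pMM}
\end{align}
Below, the boundary parameters are real and generic unless we say otherwise. Identities between rational functions may of course be specialized wherever they are defined.

\begin{lemma}\label{lem:ode}
There is $m=m(q,p)\in\End(V)$ with $\partial_qM=M(m\otimes I)=(I\otimes m)M$.
\end{lemma}

\begin{proof}
Put $\ell=M^{-1}\partial_qM$ and $\mathcal M=M_{23}M_{12}$. For $\xi\in\g$ let $\xi(q)$ be the value at $q$ of the corresponding vector field on $\R$. Differentiating (\ref{eq:pMM}) at $g=1$ gives
\begin{equation}\label{eq:suth}
\mathcal M^{-1}H(\xi)_{12}\mathcal M-H(\xi)_{23}=\xi(q)X,\qquad X=\ell_{12}-M_{12}^{-1}\ell_{23}M_{12}.
\end{equation}
We will show that $X=0$. Define a contraction $\Phi=\Phi_{q,p}$ of $\End(V\otimes V)$ by
\[ \Phi(y)=\tau_1(\mathcal M^{-1}y_{12}\mathcal M). \]

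These contractions commute. Indeed, let primes refer to $(q',p')$ and let $S=M(p,p')$. For invertible matrices, $\yb{u,w,v}=0$ implies $\yb{u^{-1},v,w}=0$. So (\ref{eq:MMM}), with $p$ and $q$ exchanged, gives $\yb{M,M',S}=0$. Using this twice,
\[ \mathcal M_{123}\mathcal M'_{234}\,S_{12}=S_{34}\,\mathcal M'_{123}\mathcal M_{234}. \]
Conjugate $y_{12}$ by the two sides and take the trace over the first two factors. The result is $\Phi'\Phi(y)=\Phi\Phi'(y)$.

By (\ref{eq:suth}) we have $(\Phi-1)H(\xi)=\xi(q)Y$, where $Y=\tau_1X$. Choose $\xi$ with $\xi(q')=0$ and $\xi(q)\ne0$. Then $(\Phi'-1)H(\xi)=0$, and commutativity gives $(\Phi'-1)Y=0$. Letting $(q',p')$ tend to $(q,p)$, we get $\Phi Y=Y$. Hence $\Phi^nH(\xi)=H(\xi)+n\xi(q)Y$. This is bounded in $n$, so $Y=0$.

Now $\mathcal M^{-1}H(\xi)_{12}\mathcal M$ has the same norm as its partial trace $H(\xi)$. It therefore equals $H(\xi)_{23}$, and $X=0$. This says that $M\ell M^{-1}\otimes I=I\otimes\ell$. So $\ell=m\otimes I$ and $M\ell M^{-1}=I\otimes m$ for some $m$.
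\end{proof}

By Lemma~\ref{lem:ode},
\[ M(q_0,p)^{-1}M(q,p)\in\End(V)\otimes I,\qquad M(q,p)M(q_0,p)^{-1}\in I\otimes\End(V). \]
Since $M(p,q)\sim M(q,p)^{-1}$, the second statement is equivalent to $M(p,q_0)^{-1}M(p,q)\in I\otimes\End(V)$. So, fixing a generic real number $o$, we may write
\[ M(q,p)\sim\sigma\cdot(\alpha(q)\otimes\beta(p)),\qquad\alpha(o)=\beta(o)=I, \]
with $\alpha$ and $\beta$ rational. We normalize $\sigma$ to be unitary with $\sigma^2=I$. By (\ref{eq:MMM}) it satisfies the braid relation. Thus the operators $\sigma_{j,j+1}$ define a unitary action of $S_n$ on $V^{\otimes n}$.

\begin{definition}
Let $C_k=\sigma_{k,k+1}\cdots\sigma_{12}$. An operator $X$ on $V^{\otimes k}$ is \textit{natural} if $C_k(I\otimes X)=(X\otimes I)C_k$.
\end{definition}

Natural operators form a $*$-algebra and include $\sigma$. For natural $X$ and distinct $i_1,\dots,i_k$, define
\[ X_{i_1\cdots i_k}=w(X\otimes I)w^{-1}, \]
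where $w\in S_n$ is any permutation with $w(l)=i_l$ for $l\le k$. By naturality this agrees with the usual notation when the indices are consecutive and increasing. Consequently operators with disjoint sets of indices commute. From now on, subscripts have this meaning.

\begin{proposition}\label{prop:alpha}
The operators $\alpha(q)$ and $\pi(g)$ are natural, and $\beta\sim\alpha^{-1}$. The $\alpha(q)$ commute with each other, and $\alpha(q)\otimes\alpha(q)$ commutes with $\pi(g)$.
\end{proposition}

\begin{proof}
Setting $q=p=p'=o$ in (\ref{eq:MMM}) and using the braid relation gives $\sigma(\alpha(q')\otimes I)=(I\otimes\alpha(q'))\sigma$. So $\alpha$ is natural, and then $M(o,q)\sim M(q,o)^{-1}$ gives $\beta\sim\alpha^{-1}$. With $A=\alpha(p)\otimes\alpha(p)$, equation (\ref{eq:pMM}) becomes
\[ C_2^{-1}\pi(g)_{12}C_2=\alpha(q)\alpha(gq)\alpha(q)^{-1}\alpha(gq)^{-1}\otimes A^{-1}\pi(g)A. \]
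Taking $q=p=o$ shows that $\pi(g)$ is natural. Taking only $p=o$ then shows that $\alpha(q)$ commutes with $\alpha(gq)$. The last assertion follows.
\end{proof}

The $\alpha(q)$ are commuting multiples of unitary operators. Rescale them so that one joint eigenvalue is $1$. Then all joint eigenvalues are rational functions, unimodular on $\R$ and equal to $1$ at $o$. We say that $X$ has \textit{weight} $\theta$ on the $i$-th factor if
\[ \alpha(q)_i^{-1}X\alpha(q)_i=\theta(q)X\qquad\text{for all }q. \]
The weight components of a natural operator are natural. If $X\in\End(V\otimes V)$ commutes with every $\alpha(q)\otimes\alpha(q)$, then $X=\sum X^\theta$, where $X^\theta$ has weight $\theta$ on the first factor and $1/\theta$ on the second. We call the components with $\theta\ne1$ \textit{charged}.

Put $R(g)=\sigma\pi(g)$. Then (\ref{eq:ybe}) becomes
\begin{equation}\label{eq:RRR}
R(g)_{23}R(gh)_{13}R(h)_{12}=R(h)_{12}R(gh)_{13}R(g)_{23}.
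\end{equation}
Near the boundary we have
\[ R(\gamma(q,t,p))\sim\alpha(q)_1\alpha(p)_2^{-1}N(q,t,p),\qquad N=I+t\,r(q,p)+O(t^2), \]
where $N$ is rational and is normalized by $\tau(N)=1$. It is natural, and a multiple of a unitary matrix, so $r^*=-r$. Since $R(g^{-1})_{21}\sim R(g)^{-1}$,
\begin{equation}\label{eq:inv}
N(p,-t,q)_{21}\sim\alpha(q)_1\alpha(p)_2^{-1}\,N(q,t,p)^{-1}\,\alpha(q)_1^{-1}\alpha(p)_2.
\end{equation}

\section{Construction of the Fermions}\label{sec:fermions}

\begin{proposition}\label{prop:trivial}
If $\alpha=I$, then $\pi$ is scalar.
\end{proposition}

\begin{proof}
If $N=I$ then $\pi\sim\sigma$ is constant, hence scalar. Otherwise write $N=I+t^k\rho(q,p)+\cdots$ with $\rho\ne0$. This $\rho$ is traceless and skew-Hermitian, and $\rho(p,q)_{21}=\pm\rho(q,p)_{12}$ by (\ref{eq:inv}).

Substitute (\ref{eq:law1}) in (\ref{eq:RRR}). The coefficient of $t^kt'^k$ shows that $\rho(q',p')_{12}$ commutes with $\rho(q,p)_{23}$. By the symmetry just noted, and after permuting indices, $\rho(q,p)_{12}$ commutes with $\rho(q,p)_{13}$.

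Next substitute (\ref{eq:law2}) in (\ref{eq:RRR}), taking $g=e^{\epsilon\xi}$ to fix $q$ with $j(g,q)=e^\epsilon$. The coefficient of $t^k$ gives, with $\rho=\rho(q,p)$,
\[ \pi(g)_{23}\,(\rho_{12}+e^{-k\epsilon}\rho_{13})=(\rho_{13}+e^{-k\epsilon}\rho_{12})\,\pi(g)_{23}. \]
Put $S=\rho_{12}+\rho_{13}$ and differentiate at $\epsilon=0$. We get $[H(\xi)_{23},S]=k(\rho_{13}-\rho_{12})$, and the right side commutes with $S$. Since $\operatorname{ad}S$ is semisimple, both sides vanish.

Thus $\rho_{12}=\rho_{13}$, or equivalently $\rho_{21}=\rho_{23}$. The left side acts on the first two factors and the right side on the last two. So $\rho=b\otimes I$ and $\rho_{21}=I\otimes b$ for some $b=b(q,p)$. The symmetry gives $I\otimes b(p,q)=\pm b(q,p)\otimes I$. Hence $\rho$ is a traceless scalar, a contradiction.
\end{proof}

We now assume that $\alpha\ne I$.

\begin{lemma}\label{lem:stein}
Some charged component of $r$ is nonzero. For $\theta,\psi\ne1$,
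\[ [r^\theta(q',p')_{12},\,r^\psi(q,p)_{23}]=\delta_{\theta\psi}\,\frac{\theta(q')-\theta(p)}{q'-p}\,r^\theta(q,p')_{13}. \]
\end{lemma}

\begin{proof}
The operator $R(1)=\sigma$ exchanges distinct eigenspaces of $\alpha$, so the charged part of $N$ is not identically zero. Let $t^k\rho(q,p)$ be its leading term.

Substitute (\ref{eq:law1}) in (\ref{eq:RRR}), and take the component of weight $\theta$ on the first factor and $1/\psi$ on the third. In every contributing term, either $R_{13}$ is charged, or both $R_{12}$ and $R_{23}$ are. So every term is divisible by $t^kt'^k$, and in computing that coefficient we may put $t=t'=0$ everywhere else. Let
\[ A=\alpha(q')_1\alpha(p')_2^{-1},\qquad B=\alpha(q)_2\alpha(p)_3^{-1},\qquad C=\alpha(q)_1\alpha(p')_3^{-1}, \]
and let $x=\rho^\theta(q',p')_{12}$, $y=\rho^\psi(q,p)_{23}$ and $z=\delta_{\theta\psi}\rho^\theta(q,p')_{13}$. The coefficient is
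\[ ByCAx+d^{-k}BCzA=AxCBy+d^{-k}ACzB. \]
Here $CA$ commutes with $y$ and $CB$ commutes with $x$. Also $zA=\theta(q')Az$ and $zB=\theta(p)Bz$. Cancelling $ABC$ gives
\[ [x,y]=\frac{\theta(q')-\theta(p)}{(q'-p)^k}\,z. \]
Take $\theta=\psi$ with $\rho^\theta\ne0$. The left side has no pole along $q'=p$, and $\theta$ is not constant. Therefore $k=1$.
\end{proof}

For $\theta\ne1$ define
\[ e^\theta(p,q)=\frac{r^\theta(q,p)}{i\theta(p)},\qquad\kappa(q,p)=\frac{\theta(q)-\theta(p)}{i\theta(p)(q-p)}. \]
Lemma~\ref{lem:stein} becomes
\begin{equation}\label{eq:ee}
[e^\theta(p',q')_{12},\,e^\psi(p,q)_{23}]=\delta_{\theta\psi}\,\kappa(q',p)\,e^\theta(p',q)_{13}.
\end{equation}
By (\ref{eq:inv}) we have $r^{1/\theta}(p,q)_{21}=r^\theta(q,p)_{12}/\theta(p)\theta(q)$. Together with $r^*=-r$ this gives
\begin{equation}\label{eq:star}
e^\theta(p,q)_{12}^*=e^\theta(q,p)_{21}=e^{1/\theta}(p,q)_{12}.
\end{equation}
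Fixing $q'$ and $p$ in (\ref{eq:ee}) shows that the poles of $e^\theta$ lie on finitely many lines on which one argument is constant. So we may choose an interval $J$ such that every $e^\theta$ is defined on $J\times J$.

Fix $\theta$ with $e=e^\theta\ne0$. Let $K$ be the span of the rational functions $k_p=\kappa(\cdot,p)$ for $p\in J$. It is finite-dimensional. The rule $\langle k_p,k_q\rangle=\kappa(q,p)$ defines a nondegenerate Hermitian form on $K$, with $\langle f,k_q\rangle=f(q)$.

\begin{lemma}
There is a linear map $E:\End(K)\to\End(V\otimes V)$ that sends the operator $f\mapsto f(q)k_p$ to $e(p,q)$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_ik_{p_i}=0$, and put $x=\sum c_ie(p_i,q)$. It is enough to show that $x=0$, since the corresponding statement in the second variable follows by (\ref{eq:star}).

By (\ref{eq:ee}), $x_{23}$ commutes with every $e(p',q')_{12}$, and hence with $x_{21}^*$. Permuting indices, $x_{12}$ commutes with $x_{13}^*$. Since $x$ has weight $\theta\ne1$, a suitable real multiple $Z$ of some $i\alpha^{-1}\alpha'(q_0)$ is a natural Hermitian operator with $[Z_1,x]=x$.

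Suppose $x\ne0$. Let $P$ be the spectral projection of $Z$, with the largest possible eigenvalue, such that $y=x^*P_1\ne0$. By maximality $xP_1=0$. Therefore
\[ y_{12}^*y_{13}=P_1x_{12}x_{13}^*P_1=P_1x_{13}^*x_{12}P_1=0. \]
So the operators $y_{12},\dots,y_{1n}$ have orthogonal ranges, and the norm of $\sum_jy_{1j}y_{1j}^*$ is bounded independently of $n$. Its normalized trace is $(n-1)\|y\|^2$. This is a contradiction.
\end{proof}

Write $E_{ij}(A)=E(A)_{ij}$. By (\ref{eq:ee}) and (\ref{eq:star}) we have $E_{ij}(A)^*=E_{ji}(A^*)$ and
\begin{equation}\label{eq:St}
[E_{ij}(A),E_{jl}(B)]=E_{il}(AB)\quad(i\ne l),\qquad[E_{ij}(A),E_{kl}(B)]=0\quad(j\ne k,\ i\ne l).
\end{equation}
In the second relation, the cases with exactly one common index follow from (\ref{eq:ee}) with $\psi=1/\theta$, and its adjoint. When both indices are common, write one of the two operators as a commutator through a third index. The same argument shows that the operators attached to $\theta$ and $\psi$ commute if $\psi\ne\theta^{\pm1}$.

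For $n\ge5$, the Lie algebra presented by (\ref{eq:St}) is the universal central extension of $\fsl_n(\End K)=\fsl(K^{\oplus n})$ \cite{KL}. This algebra is simple and finite-dimensional, so it is its own universal central extension. We thus have a nonzero $*$-representation of $\fsl(K^{\oplus n})$ on $V^{\otimes n}$.

It follows that $\mathfrak{su}(K^{\oplus n})$ is compact, so the form on $K$ is definite. Replacing $\theta$ by $1/\theta$ changes its sign, and we make the choice for which it is positive. By analytic continuation (\ref{eq:kernel}) is then the reproducing kernel of $K$, and $k_w(w)\ge0$ gives $|\theta(w)|\le1$ on the upper half-plane. \textit{Hence $\theta$ is a Blaschke product and $K=K_\theta$.}

Let $\theta_1,\dots,\theta_r$ be the Blaschke products obtained in this way. By Lemma~\ref{lem:stein}, $r\ge1$.

\begin{lemma}\label{lem:fock}
These representations extend to a Fock structure $F$ by natural operators.
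\end{lemma}

\begin{proof}
Fix one $\theta$. For $A\in\End(K)$ let $A^{(i)}$ be the matrix with the block $A$ in position $(i,i)$. The image of $A^{(i)}-A^{(j)}$ is $D_{ij}$, where $D=[E_{12}(A),E_{21}(1)]$ is natural and traceless. Put $f(A)=\tau_2D$. Applying $\tau_3$ to the identity $D_{12}=\sigma_{12}D_{23}\sigma_{12}-D_{23}$ gives
\[ D=\sigma(I\otimes f(A))\sigma-I\otimes f(A). \]
Applying $\tau_2$, we see that $\sigma(I\otimes f(A))\sigma$ has the same norm as its partial trace $f(A)$. So it equals $f(A)\otimes I$. Thus $f(A)$ is natural and $D_{ij}=f(A)_i-f(A)_j$.

Taking commutators, the image of $[A,B]^{(i)}$ is $[f(A),f(B)]_i$. Comparing with the formula for $D_{ij}$, this equals $f([A,B])_i$. Now define $dF_n$ on $\mathfrak{gl}(K^{\oplus n})$ by $E_{ij}$ on the off-diagonal blocks and by $A^{(i)}\mapsto f(A)_i$. For $X\in\mathfrak{gl}(K^{\oplus n})$ and $c=\operatorname{tr}X/\dim K$, we have
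\begin{equation}\label{eq:gl}
dF_n(X)\otimes I=\bigl(\text{image of }X\oplus(-c)\in\fsl(K^{\oplus(n+1)})\bigr)+c\,f(1)_{n+1}.
\end{equation}
This shows that $dF_n$ is a $*$-representation, and that the representations for different $\theta_s$ commute. By naturality, $dF_{m+n}(A\oplus B)=dF_m(A)\otimes I+I\otimes dF_n(B)$.

Let $P$ be an orthogonal projection of rank one. Then $f(P)_1-f(P)_2$ is the image of a coroot, so the eigenvalues of $f(P)$ are congruent modulo $1$. Adding a real multiple of $\operatorname{tr}A$ to $f(A)$, we may make them integers. Then $dF_n$ integrates to the unitary group.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $\pi'=\pi_F^{-1}\pi$. Every $\pi'(g)_{j,j+1}$ commutes with the image of $F_n$, and $\pi'$ is a unitary Yang-Baxter equation.
\end{proposition}

\begin{proof}
Substitute (\ref{eq:law2}) in (\ref{eq:RRR}). Take the coefficient of $t$, and the component of weight $\theta=\theta_s$ on the first factor. After cancelling the factors $\alpha$ and multiplying by $\sigma_{23}$, we obtain
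\[ \pi(g)_{23}\Bigl(e(p,q)_{12}+\frac{\theta(q)}{j}\,e(p,gq)_{13}\Bigr)=\Bigl(\frac1j\,e(p,gq)_{12}+\theta(gq)\,e(p,q)_{13}\Bigr)\pi(g)_{23}. \]
The two expressions in parentheses are the images under $dF_3$ of maps from the last two summands of $K^{\oplus3}$ to the first. These maps are $\lambda_q(\cdot)k_p$ and $\lambda_q'(\cdot)k_p$, where
\[ \lambda_q(f_1,f_2)=(f_1+\theta\,U_gf_2)(q),\qquad\lambda_q'(f_1,f_2)=(U_gf_1+(\theta\circ g)f_2)(q). \]
By (\ref{eq:udef}), $\lambda_q=\lambda_q'\circ u_\theta(g)$. So the same identity holds with $\pi_F$ in place of $\pi$. The $\lambda_q$ span the dual of $K\oplus K$, and the $k_p$ span $K$. Therefore $\pi'(g)_{23}$ commutes with all $E_{12}(A)$ and $E_{13}(A)$.

Being unitary, it also commutes with their adjoints. Being natural, it commutes with $f(A)_1$, and with $E_{1l}(A)$ and $E_{l1}(A)$ for $l\ge4$. These operators, for all $s$, generate the image of $dF_n$. That image is normalized by $S_n$, so the first assertion follows. The second follows from it and Proposition~\ref{prop:free}.
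\end{proof}

\begin{proof}[Proof of Theorem B\textup{(ii)}]
The converse is Proposition~\ref{prop:free}. Given $\pi$, either it is scalar, or Propositions~\ref{prop:trivial} and~\ref{prop:factor} give $\pi=\pi_F\pi'$ with $r\ge1$. If $\pi'$ is not scalar, apply the construction to it, obtaining $\pi'=\pi_{F'}\pi''$.

The operators $\sigma'$ and $\alpha'(q)\otimes I$, and the charged components of $r'$, lie in the algebra generated by $\pi'(G)$. So the operators $E'_{ij}(A)$ lie in the algebra generated by the $\pi'(g)_{l,l+1}$, and they commute with $F$. By (\ref{eq:gl}), all of $F'_n$ commutes with $F_n$. Hence $F_nF'_n$ is a Fock structure for the two lists of Blaschke products together, and $\pi''$ commutes with it.

We continue in this way. Each step adds a simple Lie algebra $\fsl(K_\theta^{\oplus2})$ that acts faithfully on $V\otimes V$ and commutes with the earlier ones. So the process stops, and the last factor is scalar.
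\end{proof}

\section{Groupoids and Solvable Lattice Models}\label{sec:models}

We first show that an arbitrary Fock structure has the spectrum of ordinary fermions.

\begin{corollary}\label{cor:spectrum}
Let $\pi$ be a unitary Yang-Baxter equation with $\g=\fsl(2,\R)$. There are Blaschke products $\theta_s$ and an integer $k$ with the following property, after $\pi$ is multiplied by a scalar function. For every $n$, the space $V^{\otimes n}$, with the operators $\pi(g)_{j,j+1}$, is a direct sum of subrepresentations of the corresponding chain for the Fock structure $\bigotimes_s(\bigwedge K_{\theta_s})^{\otimes k}$.

In particular, for any $\xi_1,\dots,\xi_{n-1}\in\g$, the eigenvalues of $i\sum_jH(\xi_j)_{j,j+1}$ have the form $\sum m_l\varepsilon_l$ with $m_l\in\{0,\dots,k\}$. Here the $\varepsilon_l$ are the eigenvalues of a Hermitian matrix of size $n\sum_s\deg\theta_s$.
\end{corollary}

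\begin{proof}
Write $\pi\sim\pi_F$. Twist $F$ by powers of the determinants, so that all weights of $F_1$ have coordinates in some range $\{0,\dots,k\}$. By multiplicativity the same holds for $F_n$. So the highest weight of each constituent is a tuple of partitions with at most $k$ columns, and every such representation occurs in $\bigotimes_s\bigl(\bigwedge(K_{\theta_s}^{\oplus n})\bigr)^{\otimes k}$. The Hamiltonian is the image under $dF_n$ of a Hermitian matrix, which gives the last statement.
\end{proof}

A groupoid parametrized Yang-Baxter equation in the sense of \cite{BN} restricts to a group parametrized one on each isotropy group. We thus get the following analog of the two regimes of the six-vertex model.

\begin{corollary}
Let $\pi$ be a groupoid parametrized Yang-Baxter equation on any $V$. Let $G$ be the identity component of an isotropy group, and assume that $G$ is a Lie group on which $\pi$ is a unitary Yang-Baxter equation. Then exactly one of the following holds.
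\begin{enumerate}
\item[(i)] Modulo gauge directions, $\g$ is $\mathfrak a\ltimes\mathfrak d$, with $\mathfrak a$ and $\mathfrak d$ abelian and the action real and diagonal.
\item[(ii)] $G$ has a subgroup locally isomorphic to $\SL(2,\R)$ on which $\pi$ is a nonscalar free-fermionic solution $\pi_F$, up to a scalar factor.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:lie} to $\g/\mathfrak n$. If there is a summand $\fsl(2,\R)$, lift it to $\g$ by Levi's theorem and apply Theorem~B. The two cases exclude each other, since the subalgebra in (ii) contains no gauge direction.
\end{proof}

Finally we show that unitarity cannot simply be dropped.

\begin{example}\label{ex:nilp}
Let $G\subset\GL(W_0)$ be any linear Lie group, acting on $W=\End(W_0)$ by left multiplication. Let $\rho_1$ be its action on $V=W\oplus\C$, trivial on $\C$. Let $\nu\in\End(V)$ vanish on $W$ and send $1\in\C$ to the identity of $W_0$, and put $\rho_2=(I+\nu)\rho_1(I-\nu)$. Then
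\[ \pi(g)=\rho_1(g)\otimes\rho_2(g)^{-1} \]
satisfies (\ref{eq:ybe}). Indeed, the equation only requires $\rho_2(g)^{-1}\rho_1(g)$ to commute with $\rho_1(h)\rho_2(h)^{-1}$, and both lie in the abelian group $I+\operatorname{Hom}(\C,W)$. For $\xi\ne0$ the operator $\rho_1(\xi)-\rho_2(\xi)$ is nonzero and nilpotent, so there are no gauge directions.
\end{example}

The periodic Hamiltonians in this example are nilpotent. The identity (\ref{eq:cyclic}) did not use unitarity, and it would be interesting to know whether such nilpotent phenomena are the only obstruction to Theorems~A and~B over $\C$.

\begin{thebibliography}{99}

\bibitem{BD} A.~A. Belavin and V.~G. Drinfeld, Solutions of the classical Yang-Baxter equation for simple Lie algebras, \textit{Funct. Anal. Appl.} 16 (1982), 159--180.

\bibitem{BBF} B.~Brubaker, D.~Bump and S.~Friedberg, Schur polynomials and the Yang-Baxter equation, \textit{Comm. Math. Phys.} 308 (2011), 281--301.

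\bibitem{BN} D.~Bump and S.~Naprienko, The six-vertex Yang-Baxter groupoid, arXiv:2503.05960.

\bibitem{GGO} P.~M. Gadea, J.~C. Gonz\'alez-D\'avila and J.~A. Oubi\~na, Cyclic metric Lie groups, \textit{Monatsh. Math.} 176 (2015), 219--239.

\bibitem{GMR} S.~R. Garcia, J.~Mashreghi and W.~T. Ross, \textit{Introduction to Model Spaces and their Operators}, Cambridge University Press, 2016.

\bibitem{GV} V.~M. Goncharenko and A.~P. Veselov, Yang-Baxter maps and matrix solitons, in \textit{New Trends in Integrability and Partial Solvability}, Kluwer, 2004.

\bibitem{KL} C.~Kassel and J.-L. Loday, Extensions centrales d'alg\`ebres de Lie, \textit{Ann. Inst. Fourier} 32 (1982), 119--142.

\bibitem{KBI} V.~E. Korepin, N.~M. Bogoliubov and A.~G. Izergin, \textit{Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press, 1993.

\bibitem{MM} Z.~Maassarani and P.~Mathieu, The $su(N)$ XX model, \textit{Nuclear Phys. B} 517 (1998), 395--408.

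\bibitem{Nap} S.~Naprienko, Integrability of the six-vertex model and the Yang-Baxter groupoid, arXiv:2210.14883.

\bibitem{Pen} U.~Pennig, Exponential functors, $R$-matrices and twists, \textit{Algebr. Geom. Topol.} 20 (2020), 1279--1324.

\bibitem{SSI} M.~Sanatani, N.~Shiraishi and F.~Ishii, A simple necessary and sufficient condition for Yang-Baxter integrability, arXiv:2607.29660.

\bibitem{WH} Z.~Wang and K.~R.~A. Hazzard, Particle exchange statistics beyond fermions and bosons, \textit{Nature} 637 (2025), 314--318; On $R$-parastatistics I: Foundation, arXiv:2607.26351.

\bibitem{Weil} A.~Weil, On algebraic groups of transformations, \textit{Amer. J. Math.} 77 (1955), 355--391.

\end{thebibliography}

\end{document}
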